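\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Anti-plurigenera of $3$-folds with $-K$ nef]{On anti-plurigenera of threefolds with nef anti-canonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective $3$-fold with canonical singularities and $-K_X$ nef. We determine all possible values of the least $m\geq 1$ with $|-mK_X|\neq\emptyset$. In particular $m\leq 66$, which is optimal. If $K_X\not\equiv 0$, then $m\leq 12$.
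\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The {\it anti-plurigenera} of a normal projective variety $X$ are the numbers $P_{-m}(X):=h^0(X,-mK_X)$. We put
$$
\delta(X):=\inf\{m\in\bZ_{>0}\mid P_{-m}(X)>0\}.
$$
Suppose that $X$ has canonical singularities and $-K_X$ is nef. The non-vanishing problem asks whether $\delta(X)$ is finite, and its effective form asks for the best bound in terms of $\dim X$. In dimension three, the effective problem has been studied at the two extreme values of the numerical dimension $\nu(-K_X)$. Below, $\varphi$ is Euler's function and
$$
\mathcal{I}:=\{m\in\bZ_{>0}\mid \varphi(m)\leq 20,\ m\neq 60\}.
$$

\begin{thm}[{Kawamata \cite{K86}, Morrison \cite{Mo}, Beauville \cite{Be}, Machida--Oguiso \cite{MO}}]\label{thm CY}
As $X$ runs over projective $3$-folds with canonical singularities and $K_X\equiv 0$, the set of values of $\delta(X)$ is $\mathcal{I}$.
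\end{thm}

\begin{thm}[{Chen--Chen \cite{CC}}]\label{thm Fano}
If $X$ is a projective $3$-fold with canonical singularities and $-K_X$ is nef and big, then $P_{-6}(X)>0$.
\end{thm}

Less is known when $\nu(-K_X)=1$ or $2$. Smooth $3$-folds were analyzed by Bauer and Peternell \cite{BP}. For singular $3$-folds, Lazi\'c, Matsumura, Peternell, Tsakanikas, and Xie \cite{LMPTX} proved that $-K_X$ is numerically equivalent to an effective $\bQ$-divisor, and M\"uller obtained the following.

\begin{thm}[{M\"uller \cite{Mu}}]\label{thm Muller}
If $X$ is a projective klt $3$-fold with $-K_X$ nef, then $\delta(X)<\infty$.
\end{thm}

This gives no bound on $\delta(X)$. The theory of complements gives a uniform but non-explicit bound when $|-K_X|_{\bQ}$ has a member $D$ with $(X,D)$ log canonical (Birkar \cite{Bi}, Filipazzi--Moraga--Xu \cite{FMX}). However, such a member need not exist.

We solve the effective problem in dimension three. The answer is that the Kawamata--Morrison theorem holds unchanged for nef anti-canonical divisors.

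\begin{thm}\label{main}
As $X$ runs over projective $3$-folds with canonical singularities and $-K_X$ nef, the set of values of $\delta(X)$ is $\mathcal{I}$. In particular, $\delta(X)\leq 66$, and $P_{-m}(X)>0$ for
$$m=2^5\cdot 3^3\cdot 5^2\cdot 7\cdot 11\cdot 13\cdot 17\cdot 19.$$
Neither number can be replaced by a smaller one.
\end{thm}

The extremal examples are the known ones with $K_X\equiv 0$. What we prove is a stronger bound for all the other $3$-folds.

\begin{thm}\label{main1}
Let $X$ be a projective $3$-fold with canonical singularities such that $-K_X$ is nef and $K_X\not\equiv 0$. Then $\delta(X)\leq 12$. If moreover $X$ is not rationally connected, then $P_{-12}(X)>0$.
\end{thm}

The second assertion is optimal (Example \ref{ex bielliptic}). We do not know whether the first one is: the largest value in our examples is $\delta(X)=6$.

There are two difficulties. First, since $K_X^3=0$, the Riemann--Roch formula may consist entirely of contributions from singular points. Reid's formula was used in this setting by Iwai, Jiang, and Liu \cite{IJL} to study $c_1\cdot c_2$. We extract positivity from it by writing the local terms as Fourier coefficients of a positive measure. Second, when $\nu(-K_X)=1$, the group $H^2(X,-mK_X)$ need not vanish and $-K_X$ need not be semi-ample. In the non-semi-ample case we adapt the infinitesimal argument of Miyaoka \cite{Mi} and Kawamata \cite{K92a} from the proof of the abundance theorem. It shows that a suitable cyclic cover of $X$ is irregular, and the degree of this cover is bounded by its action on the Albanese variety.

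Section \ref{sec pre} collects the tools. Section \ref{sec nonRC} deals with $3$-folds that are not rationally connected. In Section \ref{sec criteria} we prove a numerical criterion and a criterion for a divisor to move. We apply them to rationally connected $3$-folds in Section \ref{sec RC}, which ends with the proofs of Theorems \ref{main} and \ref{main1}.

\section{Preliminaries}\label{sec pre}

The ground field is $\bC$, and our terminology is that of \cite{KM}. We write $q(X)=h^1(\OO_X)$. A finite morphism is {\it quasi-\'etale} if it is \'etale in codimension one.

\subsection{Reid's Riemann--Roch formula}

Let $X$ be a projective $3$-fold with $\bQ$-factorial terminal singularities, and put $\gamma:=-K_X\cdot c_2(X)$. Reid \cite{YPG} attaches to the singular points of $X$ a basket of pairs $Q=(b_Q,r_Q)$ of coprime integers with $0<b_Q\leq r_Q/2$. The index $r_Q$ divides the Cartier index of $K_X$ at the corresponding point. For $Q=(b,r)$ and $m\geq 0$, set
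$$
\psi_Q(m):=(2m+1)\frac{r^2-1}{24r}-\sum_{j=1}^{m}\frac{\overline{jb}\,(r-\overline{jb})}{2r},
$$
where the bar denotes the least non-negative residue modulo $r$. This function has period $r$, and we extend it to $\bZ$. Reid's results say that $\chi(\OO_X)=\frac{\gamma}{24}+\sum_Q\psi_Q(0)$, that is,
\begin{equation}\label{eq 24}
24\chi(\OO_X)=\gamma+\sum_Q\Big(r_Q-\frac1{r_Q}\Big),
\end{equation}
and that every Weil divisor $N$ satisfies
\begin{equation}\label{eq RR}
\chi(N)=\frac{N(N-K_X)(2N-K_X)+N\cdot c_2(X)}{12}+\frac{\gamma}{24}+\sum_Q\psi_Q(m_Q),
\end{equation}
where $N\sim -m_QK_X$ near the point corresponding to $Q$.

We rewrite $\psi_Q$ using the identity
$$
\frac{\overline{k}\,(r-\overline{k})}{2r}=\frac1r\sum_{\zeta^r=1,\ \zeta\neq1}\frac{1-\zeta^k}{|1-\zeta|^2}.
$$
It holds because both sides are periodic in $k$, vanish at $0$, and have the same second differences. Define $w_Q(\zeta^b):=\frac{1}{2r|1-\zeta|^2}$ for $\zeta^r=1$, $\zeta\neq 1$, and $w_Q(z):=0$ for all other $z\in\bC$. Since $\sum_\zeta|1-\zeta|^{-2}=\frac{r^2-1}{12}$, we obtain
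\begin{equation}\label{eq Fourier}
\psi_Q(m)=\sum_{z\neq 1}w_Q(z)\sum_{j=-m}^m z^j=\sum_{z\neq 1}w_Q(z)\frac{2z^{m+1}}{z-1}.
\end{equation}
The second equality uses $w_Q(z)=w_Q(z^{-1})$, and the last expression is valid for all $m\in\bZ$. Note that $w_Q(z)>0$ exactly when $z$ is a non-trivial $r_Q$-th root of unity.

\subsection{Some facts about varieties with $-K$ nef}

A fibration $X\to Y$ with fiber $F$ is {\it locally constant} if $X=(Y^{\rm univ}\times F)/\pi_1(Y)$ for the diagonal action given by a homomorphism $\pi_1(Y)\to\operatorname{Aut}(F)$.

\begin{thm}[{Wang \cite{W}, Matsumura--Wang \cite{MW}}]\label{structure}
Let $X$ be a projective klt variety with $-K_X$ nef.
\begin{itemize}
\item[(1)] The Albanese map of $X$ is surjective and is a locally constant fibration.
\item[(2)] Some quasi-\'etale cover of $X$ admits a locally constant fibration with rationally connected fibers onto a projective klt variety $Y$ with $K_Y\equiv 0$.
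\end{itemize}
\end{thm}

We also need a consequence of the existence of regular complements on surfaces.

\begin{thm}[{Shokurov \cite{Sh}, Prokhorov--Shokurov \cite{PS}}]\label{complement}
Let $(S,\Delta)$ be a projective klt surface pair with coefficients of the form $1-\frac1k$ such that $-(K_S+\Delta)$ is nef and big. Suppose that there is a $\bQ$-divisor $\Delta'\geq\Delta$ such that $(S,\Delta')$ is lc but not klt and $-(K_S+\Delta')$ is nef and big. Then $H^0(S,\lfloor -n(K_S+\Delta)\rfloor)\neq 0$ for some $n\in\{1,2,3,4,6\}$.
\end{thm}

\section{Non-rationally connected case}\label{sec nonRC}

As in \cite{Mu}, the structure theorem reduces this case to finding invariant sections on the fibers. We begin with surface fibers.

\begin{lem}\label{surface}
Let an abelian group $\Lambda$ act on a smooth projective rational surface $F$ with $-K_F$ nef. Then $H^0(F,-12K_F)^\Lambda\neq 0$.
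\end{lem}

\begin{proof}
We have $h^0(-K_F)\geq K_F^2+1>0$. Choose an eigenvector $s\in H^0(-K_F)$ of $\Lambda$, with character $\chi$ and divisor $Z$. The sequence
$$0\to\OO_F(-Z)\to\OO_F\to\OO_Z\to0$$
shows that $h^0(\OO_Z)=1$, and that $H^1(\OO_Z)$ is one-dimensional with character $\chi^{-1}$. If $Z$ is reduced and nodal, then $\Pic^0(Z)$ is an elliptic curve or $\mathbb{G}_m$. In that case $\chi^{12}=1$ and $s^{12}$ is invariant. So we may assume that $(F,Z)$ is not lc.
\smallskip

{\bf Case 1.} $\kappa(-K_F)=0$.

Here $K_F^2=0$, so $\OO_Z(Z)\in\Pic^0(Z)$. By Riemann--Roch, $h^1(-jK_F)=0$ for all $j\geq 0$. If $\OO_Z(kZ)$ were trivial for some $k>0$, we would get $h^0(-kK_F)=2$. Thus $\OO_Z(Z)$ is an invariant element of infinite order in the one-dimensional group $\Pic^0(Z)$. Hence $\Lambda$ acts trivially on this group, and $\chi=1$.
\smallskip

{\bf Case 2.} $\kappa(-K_F)=1$.

Here $F$ has a relatively minimal elliptic fibration $g\colon F\to\bP^1$. If $g$ had a multiple fiber, then $Z$ would be its reduction, which is nodal. So $g$ is given by the pencil $V=H^0(-K_F)$. Equivariantly, $g_*\omega_{F/\bP^1}\cong\OO(1)\otimes(\det V)^{-1}$, where $H^0(\OO(1))=V$. The discriminant of $g$ is therefore a non-zero invariant vector in
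$$
\Sym^{12}V\otimes(\det V)^{-12}\cong(\Sym^{12}V)^*.
$$
Since $\Lambda$ is abelian, $\Sym^{12}V=H^0(-12K_F)$ also has a non-zero invariant vector.
\smallskip

{\bf Case 3.} $\kappa(-K_F)=2$.

Now $\operatorname{Aut}(F)$ is a linear algebraic group. The closure of the image of $\Lambda$ is a product $H_s\times H_u$ of a diagonalizable group and a unipotent group. Choose a finite subgroup $H\subset H_s$ with the same invariants as $H_s$ in $H^0(-12K_F)$. It suffices to find a non-zero $H$-invariant section. Let $\pi\colon F\to S=F/H$ be the quotient, and let $c<1$ be the log canonical threshold of $Z$. Write $K_F=\pi^*(K_S+\Delta)$ and $K_F+cZ=\pi^*(K_S+\Delta')$. Theorem \ref{complement} gives an $H$-invariant section of $-nK_F$ with $n\mid 12$.
\end{proof}

\begin{thm}\label{nonRC}
Let $X$ be a projective terminal $3$-fold such that $-K_X$ is nef and $K_X\not\equiv0$. If $X$ is not rationally connected, then $P_{-12}(X)>0$.
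\end{thm}

\begin{proof}
Since $X$ is uniruled, the base $B$ of its maximal rationally connected fibration has dimension $1$ or $2$. We take $B$ smooth and projective. It is not uniruled.
\smallskip

{\bf Case 1.} $\dim B=1$.

By Theorem \ref{structure}(1), $B=\bC/\Lambda$ is an elliptic curve and $X=(\bC\times F)/\Lambda$. The singularities of $X$ are isolated, so $F$ is a smooth rational surface with $-K_F$ nef. We conclude by Lemma \ref{surface}.
\smallskip

{\bf Case 2.} $\dim B=2$.

By Theorem \ref{structure}(2), a quasi-\'etale cover $X'$ of $X$ is a flat $\bP^1$-bundle over a klt surface $Y$ with $K_Y\equiv0$. The quasi-\'etale covers of $X'$ are exactly the pullbacks of those of $Y$. Passing to the index one cover, we may assume that $Y$ is an abelian surface or a K3 surface with Du Val singularities. In the K3 case, $Y$ is simply connected. In the abelian case, after an isogeny, the Zariski closure of the monodromy group is trivial, $\mathbb{G}_m$, or $\mathbb{G}_a$. So after one more isogeny we are in one of the following situations:
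\begin{itemize}
\item[(a)] $X'=Y\times\bP^1$;
\item[(b)] $Y$ is abelian and $X'=\bP(\OO_Y\oplus P)$, with $P\in\Pic^0(Y)$ of infinite order;
\item[(c)] $Y$ is abelian and $X'=\bP(\mathcal{E})$, where $\mathcal{E}$ is the extension of $\OO_Y$ by $\OO_Y$ given by a class $0\neq\alpha\in H^1(\OO_Y)$.
\end{itemize}
Each situation persists on further covers. Hence we may assume that $X=X'/G$ for a finite group $G$, which then acts on $Y$.

Let $\omega$ generate $H^0(K_Y)$. The surface $Y/G$ dominates $B$, and $h^0(12K_B)>0$ by the Castelnuovo--Enriques theorem. So $\omega^{12}$ is pulled back from $B$, and in particular it is $G$-invariant. It remains to find an invariant section of $-12K_{X'/Y}$.

In (a), the group $G$ acts on the factor $\bP^1$, because the second projection is given by $|-K_{X'}|$. Let $\Gamma$ be the branch divisor of $\bP^1\to\bP^1/G$, with its standard coefficients. There are at most two branch points, or three with orders $(2,2,k)$, $(2,3,3)$, $(2,3,4)$, or $(2,3,5)$. In each case $\deg\lfloor-12(K_{\bP^1}+\Gamma)\rfloor\geq 0$, which gives the section.

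In (b) and (c), the space $H^0(-K_{X'/Y})$ of trace-free endomorphisms is spanned by one element $v$. Fix $g\in G$ and write $g^*v=\lambda v$. We show that $\lambda^{12}=1$.

In (b), the determinant of $v$ is a non-zero constant, so $\lambda=\pm1$.

In (c), the vector field $v$ makes the complement of its zero locus a $\mathbb{G}_a$-torsor over $Y$, whose class is a non-zero multiple of $\alpha$. So $\lambda$ or $\lambda^{-1}$ is one of the two eigenvalues $\lambda_1,\lambda_2$ of $g$ on $H^1(\OO_Y)$. We claim that one of them is $1$ or that $\lambda_1\lambda_2=1$. If neither is $1$, then $g$ has a fixed point on $Y$. The nowhere vanishing form $\omega^{12}$ comes from a regular form on a resolution of $Y/\langle g\rangle$. Thus $Y\to Y/\langle g\rangle$ is quasi-\'etale and the quotient has Du Val singularities, which gives $\lambda_1\lambda_2=1$. This proves the claim. The numbers $\lambda_i,\bar\lambda_i$ are the eigenvalues of $g$ on $H^1(Y,\bQ)$, so the claim implies $\lambda_i+\bar\lambda_i\in\bQ$. Hence $\lambda_i^{12}=1$.
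\end{proof}

\begin{example}\label{ex bielliptic}
Let $S$ be a bielliptic surface whose canonical class has order $b\in\{2,3,4,6\}$. Then $P_{-m}(S\times\bP^1)>0$ if and only if $b\mid m$. So the number $12$ in Theorem \ref{nonRC} is optimal.
\end{example}

\section{Two criteria}\label{sec criteria}

\subsection{A numerical criterion}

We write $\chi_m:=\chi(X,-mK_X)$. The first step below sums the local terms over consecutive multiples of $K_X$. For a full period this sum was computed by Jiang \cite[Lemma 2.2]{J}. We use that all partial sums are non-negative. The second step is a convexity form of the basket calculus of Chen--Chen \cite{CC}.

\begin{prop}\label{numerical}
Let $X$ be a projective $\bQ$-factorial terminal $3$-fold with $-K_X$ nef, $K_X^3=0$, and $\chi(\OO_X)=1$. Then one of the following holds:
\begin{itemize}
\item[(1)] $\chi_m>0$ for some $1\leq m\leq 11$;
\item[(2)] $\gamma=0$, every $r_Q$ divides $12$, and $\chi_{12}=1$.
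\end{itemize}
\end{prop}

\begin{proof}
By \eqref{eq RR}, $\chi_m=\frac{(2m+1)\gamma}{24}+\sum_Q\psi_Q(m)$. Summing \eqref{eq Fourier} produces the Fej\'er kernel:
\begin{equation}\label{eq Fejer}
\sum_{m=0}^{N-1}\chi_m=\frac{N^2\gamma}{24}+\sum_Q\sum_{z\neq1}w_Q(z)\Big|\frac{z^N-1}{z-1}\Big|^2.
\end{equation}
Every term on the right is non-negative, since $\gamma\geq0$ by \cite[Corollary 1.5]{Ou}.

Assume that (1) fails. As $\chi_0=1$, the integer \eqref{eq Fejer} for $N=12$ is $0$ or $1$. If it is $0$, then $\gamma=0$ and every $r_Q$ divides $12$. Then $\chi_{12}=\chi_0$ and (2) holds. If it is $1$, then $\chi_1=\dots=\chi_{11}=0$. We show that this is impossible.

Consider the convex function
$$
g(y):=\sum_Q\max\{b_Q-yr_Q,0\},
$$
which vanishes for $y\geq\frac12$. Put $\sigma=g(0)$ and $\sigma'=\sum_Q b_Q^2/r_Q$. For $t\geq 0$, the fractional part $\{t\}$ satisfies
$$\{t\}(1-\{t\})=t-t^2+2\sum_{k\geq1}\max\{t-k,0\}.$$
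Together with \eqref{eq 24}, this gives
$$
4-2(\chi_m-\chi_{m-1})=\sum_Q\frac{\overline{mb_Q}\,(r_Q-\overline{mb_Q})}{r_Q}=m\sigma-m^2\sigma'+2m\sum_{k\geq1}g\Big(\frac km\Big).
$$
The cases $m=1,2$ yield $\sigma=10$ and $\sigma'=4$. Hence
\begin{equation}\label{eq g}
m\sum_{k\geq 1}g\Big(\frac km\Big)=2m^2-5m+2\qquad(2\leq m\leq 11).
\end{equation}
A convex function that agrees with an affine function at three points agrees with it on the interval they span. We apply this four times.
\begin{itemize}
\item From $m=3,4,6$ we get $g(\frac13)=\frac53$, $g(\frac14)=\frac72$, and $g(\frac16)=\frac{17}3$. Since $g(0)=10$, we have $g(y)=10-26y$ on $[0,\frac14]$.
\item From $m=5,8$ we get $g(\frac25)=\frac35$ and $g(\frac38)=1$. So $g(y)=7-16y$ on $[\frac13,\frac25]$.
\item From $m=10$ we get $g(\frac3{10})=\frac{12}5$. So $g(y)=9-22y$ on $[\frac14,\frac13]$.
\item From $m=7,9$ we get $g(\frac37)=\frac27$ and $g(\frac49)=\frac29$. So $g(y)=2-4y$ on $[\frac37,\frac12]$.
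\end{itemize}
For $m=11$, the left side of \eqref{eq g} is now $84+58+33+13+2=190$, while the right side is $189$. This is a contradiction.
\end{proof}

\subsection{A criterion for moving a divisor}

The induction in the next proof is Kawamata's \cite{K92a}. When $K_V\sim-dT$, it breaks down at a single order, namely on the anti-canonical divisor $dT$. Our hypothesis lets us start after that order.

\begin{prop}\label{moving}
Let $V$ be a projective klt $3$-fold and $T\neq0$ a reduced $\bQ$-Cartier divisor such that $(V,T)$ is lc and $K_V\sim-dT$ for an integer $d\geq1$. Suppose that for some $k>0$, the sheaf $\OO_V(kT)$ is invertible and is trivial on the subscheme $dT$ defined by $\OO_V(-dT)$. Then $\kappa(V,T)\geq1$.
\end{prop}

\begin{proof}
Let $U$ be an analytic neighborhood of $T$ that deformation retracts onto $T$. By the exponential sequence, the kernel of $\Pic(U)\to\Pic(T)$ is divisible. So $\OO_U(kT)\cong M_0^{k}$ for a line bundle $M_0$ that is trivial on $T$. The reflexive sheaf $\OO_U(T)\otimes M_0^{-1}$ defines a quasi-\'etale $\mu_k$-cover $p\colon U'\to U$, possibly disconnected.

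The divisor $T_1:=p^*T$ is reduced and Cartier, and $M:=\OO_{U'}(T_1)\cong p^*M_0$ is trivial on $T_1$. Moreover, $U'$ is klt, $\omega_{U'}\cong M^{-d}$, and $(U',T_1)$ is lc. Each $T_j:=jT_1$ is finite over $V$, hence is a projective scheme. It is Gorenstein, with $\omega_{T_j}\cong M^{j-d}|_{T_j}$. Let $s$ be the number of connected components of $T_1$, so that $h^0(\OO_{T_1})=h^2(\OO_{T_1})=s$. We use two facts.
\begin{itemize}
\item[(i)] The kernel of $\Pic(T_j)\to\Pic(T_1)$ is torsion-free. Indeed, global units on $T_1$ are locally constant and lift to $T_j$. So the logarithm identifies this kernel with $H^1$ of the nilradical of $\OO_{T_j}$.
\item[(ii)] The map $H^1(\OO_{T_j})\to H^1(\OO_{T_1})$ is surjective. Indeed, $T_1$ is Du Bois by \cite[Theorem 1.4]{KK}, so $H^1(T_1,\bC)$ already surjects onto $H^1(\OO_{T_1})$.
\end{itemize}

We claim that $M$ is trivial on every $T_j$. For $j\leq d$ this follows from the hypothesis and (i). Suppose that it holds for some $j\geq d$. For $1\leq i\leq j$ we then have exact sequences
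$$
0\to \OO_{T_i}\cong M^{-1}|_{T_i}\to\OO_{T_{i+1}}\to\OO_{T_1}\to0.
$$
By (ii), $h^2(\OO_{T_{j+1}})=(j+1)s$. By duality, $h^0(M^{j+1-d}|_{T_{j+1}})=(j+1)s$. The sections that vanish on $T_1$ form the space $H^0(M^{j-d}|_{T_j})$, which has dimension at most $js$. So some section of $M^{j+1-d}|_{T_{j+1}}$ vanishes nowhere. Since $j+1-d\neq0$, (i) shows that $M|_{T_{j+1}}$ is trivial. This proves the claim.

The same computation now gives $h^0(\OO_{U'}(jT_1)/\OO_{U'})=js$ for all $j$. Thus this space has a $\mu_k$-invariant filtration whose quotients are the full spaces $H^0(M^i|_{T_1})$, $1\leq i\leq j$. When $k\mid i$, the $i$-th quotient contains a non-zero invariant, pulled back from $\OO_V(iT)|_T\cong\OO_T$. Taking invariants, we get $h^0(\OO_V(jT)/\OO_V)\geq\lfloor j/k\rfloor$. Therefore $h^0(V,jT)\geq\lfloor j/k\rfloor-q(V)$, which is unbounded.
\end{proof}

\section{Non-vanishing on rationally connected $3$-folds}\label{sec RC}

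Until the last subsection, $X$ is a rationally connected projective $3$-fold with $\bQ$-factorial terminal singularities, and $L:=-K_X$ is nef. In particular, $q(X)=0$, $\chi(\OO_X)=1$, and $\chi_m\leq P_{-m}(X)+h^2(X,mL)$ for $m\geq 1$.

\subsection{The case $\nu(L)=2$}

\begin{prop}\label{nu2}
If $\nu(L)=2$, then $\delta(X)\leq12$.
\end{prop}

\begin{proof}
Let $H$ be a general very ample divisor. Then $H$ is smooth, avoids the singular points of $X$, and $L|_H$ is nef and big. For $k>0$, Kawamata--Viehweg vanishing gives
$$H^1(X,-kL-H)=H^1(H,-kL|_H)=0,$$
so $H^1(X,-kL)=0$. By Serre duality, $H^2(X,mL)=0$ for $m\geq0$. Now apply Proposition \ref{numerical}.
\end{proof}

\begin{example}\label{ex RC}
Let $\Lambda$ be the lattice of Eisenstein integers and $E=\bC/\Lambda$. Let $S$ be the del Pezzo surface of degree $6$, viewed as a toric surface with cocharacter lattice $\Lambda$. The group $G=(\Lambda/7\Lambda)\rtimes\mu_6$ acts on both $E$ and $S$. The quotient $X=(E\times S)/G$ has only singularities of type $\frac1r(1,-1,1)$ with $r\mid 6$. It is fibered over $\bP^1$ with general fiber $S$, and $-K_X$ is nef with $\nu(-K_X)=2$.

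For $m\leq 6$, the sections of $-mK_S$ invariant under $\Lambda/7\Lambda$ are the multiples of the $m$-th power of the equation of the toric boundary. This equation is $\mu_6$-invariant, whereas $\mu_6$ acts faithfully on $H^0(-K_E)$. Hence $\delta(X)=6$.
\end{example}

\subsection{The case $\nu(L)=\kappa(L)=1$}

Let $A$ be the moving part of a large multiple of $L$, and let $H$ be ample. From $L^2\cdot H=0$ we get $A\cdot L\cdot H=A^2\cdot H=0$. Hence $|A|$ is free and defines a fibration $f\colon X\to\bP^1$ such that $L$ is $\bQ$-linearly equivalent to a positive multiple of a fiber.

A general fiber $F$ is a smooth surface with $K_F\equiv0$. Let $b\in\{1,2,3,4,6\}$ be the order of $K_F$. Note that $\gamma=0$ if and only if $c_2(F)=0$, that is, if and only if $F$ is abelian or bielliptic. This is the case whenever $b\geq3$.

We can write $bL\sim f^*E$, where $E$ is a $\bQ$-divisor of positive degree and $f^*E$ is integral. Then
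$$
f_*\OO_X(kbL)\cong\OO_{\bP^1}(\lfloor kE\rfloor)\quad(k\in\bZ),\qquad f_*\OO_X(mL)=0\quad(b\nmid m).
$$
In particular, for $k>0$,
\begin{equation}\label{eq onepoint}
P_{-kb}(X)>0\ \text{ if $kE$ has at most one non-integral coefficient.}
\end{equation}
Let $e_p$ be the denominator of the coefficient of $E$ at $p\in\bP^1$. The divisor $f^*p$ is divisible by $e_p$. In the canonical bundle formula for $f$, the discriminant is therefore at least $\sum_p(1-\frac{1}{e_p})p$, and the moduli part has non-negative degree \cite{Am}. Thus
\begin{equation}\label{eq platonic}
\sum_p\Big(1-\frac1{e_p}\Big)<2.
\end{equation}

\begin{lem}\label{h2}
If $m\geq1$ and $H^2(X,mL)\neq0$, then $m+1=kb$ for an integer $k$ with $\deg\lceil kE\rceil\geq2$.
\end{lem}

\begin{proof}
We have $mL=K_X+(m+1)L$. By \cite[Theorem 10.19]{Ko}, the sheaves $R^if_*\OO_X(mL)$ are locally free and have no higher cohomology. So duality gives
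$$
h^2(X,mL)=h^0(R^2f_*\OO_X(mL))=h^1(f_*\OO_X(-(m+1)L)).
$$
This vanishes unless $m+1=kb$ and $\deg\lfloor-kE\rfloor\leq-2$.
\end{proof}

\begin{lem}\label{fiber}
Assume that $\gamma=0$. Let $p\in\bP^1$ and $n=be_p$. The index of every basket point over $p$ divides $n$. If one of these indices does not divide $b$, then some basket point over $p$ has index $n$.
\end{lem}

\begin{proof}
Over a small neighborhood of $p$, the class of $L$ has order $n$. This proves the first assertion. We may now assume that $e_p\geq2$. Put $F_0=\frac1{e_p}f^*p$. Near this fiber, $F_0\sim cL$ for an integer $c$ with $\gcd(c,n)=b$.

Let $\tilde X=\operatorname{Spec}\bigoplus_{m\in\bZ/n}\OO_X(mL)$ be the index one cover over this neighborhood. Its Stein factorization is a fibration $\tilde f\colon\tilde X\to\tilde C$ with abelian general fiber, where $\tilde C$ is totally ramified of degree $e_p$ over $p$. The central fiber $\tilde F$ is the pullback of $F_0$, so
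$$
\OO_{\tilde F}=\bigoplus_{m\in\bZ/n}\OO_X(mL)/\OO_X(mL-F_0).
$$
Since $K_{\tilde X}\sim0$, the sheaves $R^i\tilde f_*\OO_{\tilde X}$ are locally free by Koll\'ar's torsion-freeness theorem. Hence $h^i(\OO_{\tilde F})=1,2,1$ for $i=0,1,2$. As $\tilde F$ is Gorenstein with trivial dualizing sheaf, Serre duality shows that the cup product $\bigwedge^2H^1(\OO_{\tilde F})\to H^2(\OO_{\tilde F})$ is an isomorphism. It respects the $\bZ/n$-grading. Let $a,a'\in\bZ/n$ be the degrees of a homogeneous basis of $H^1(\OO_{\tilde F})$, and put $h(m)=\chi(mL)-\chi(mL-F_0)$. For $z^n=1$ we obtain
$$
\sum_{m\in\bZ/n}h(m)z^{-m}=(1-z^{-a})(1-z^{-a'}).
$$

On the other hand, $F^2\equiv0$ and $F\cdot c_2(X)=0$. So \eqref{eq RR} gives $h(m)=\sum_Q(\psi_Q(m)-\psi_Q(m-c))$, the sum being over the basket points over $p$. Put $w=\sum_Qw_Q$, summed over the same points. By \eqref{eq Fourier},
$$
(1-z^{-a})(1-z^{-a'})=\frac{2nz(1-z^{-c})}{z-1}\,w(z)\qquad(z^n=1,\ z\neq1).
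$$
Suppose that $r_Q\nmid b$ for some $Q$ over $p$. The right side is non-zero when $z$ has order $r_Q$, so $a,a'\neq0$. Then the left side is non-zero when $z$ has order $n$. Thus $w(z)>0$ for such $z$, which means that some basket point over $p$ has index $n$.
\end{proof}

\begin{prop}\label{kappa1}
If $\nu(L)=\kappa(L)=1$, then $\delta(X)\leq12$.
\end{prop}

\begin{proof}
{\bf Case 1.} $E$ has at most two non-integral coefficients.

Here $\deg\lfloor kE\rfloor\geq\deg\lceil kE\rceil-2$. So by Lemma \ref{h2}, $\chi_m>0$ implies $P_{-m}(X)>0$ or $P_{-(m+1)}(X)>0$. This settles case (1) of Proposition \ref{numerical}.

Assume that we are in case (2). If $b\geq2$, then $b\nmid13$, so $H^2(X,12L)=0$ and $P_{-12}(X)>0$. Let $b=1$. The basket is non-empty by \eqref{eq 24}. By Lemma \ref{fiber}, there is a point $p$ such that $e_p$ equals a basket index. Then $e_p\geq2$ and $e_p\mid12$. So $P_{-12}(X)>0$ by \eqref{eq onepoint}.
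\smallskip

{\bf Case 2.} $E$ has at least three non-integral coefficients.

By \eqref{eq platonic} there are exactly three. Their denominators are $(2,2,e)$, or $(2,3,e)$ with $e\leq5$. By \eqref{eq onepoint}, $P_{-2b}(X)>0$ in the first case and $P_{-6b}(X)>0$ in the second. It remains to treat $(2,3,e)$ with $b\in\{3,4,6\}$.

Now $\gamma=0$. If $m>0$ is divisible by $b$ and by all $r_Q$, then $\chi_m=1$, and $H^2(X,mL)=0$ by Lemma \ref{h2}. So it suffices to show that $m=8$ or $m=12$ has this divisibility property. Each $r_Q$ divides some $be_p$, so its prime factors are at most $5$. By \eqref{eq 24},
\begin{equation}\label{eq basket}
\sum_Q\Big(r_Q-\frac1{r_Q}\Big)=24,\qquad\text{and hence}\qquad\sum_Q\frac1{r_Q}\in\bZ.
\end{equation}

Suppose that some index is divisible by $5$. By Lemma \ref{fiber}, the index $5b$ occurs. By the first relation in \eqref{eq basket}, the list of indices divisible by $5$ is then $(15)$, $(15,5)$, or $(20)$. Each list violates the second relation. Similarly, a non-empty list of indices divisible by $9$ would be $(9)$, $(9,9)$, or $(18)$, and a non-empty list of indices divisible by $16$ would be $(16)$. These also violate the second relation.

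Therefore all indices divide $12$, unless one is divisible by $8$. In the latter case, \eqref{eq basket} forces the list of indices divisible by $8$ to be $(8,8)$. Then $b=4$ by Lemma \ref{fiber}. If some index were divisible by $3$, the same lemma would give a point of index $12$, and the first sum in \eqref{eq basket} would exceed $24$. So $b$ and all indices divide $8$.
\end{proof}

\subsection{The case $\nu(L)=1$ and $\kappa(L)=0$}

Let $D$ be the unique effective $\bQ$-divisor with $D\sim_\bQ L$. Put $X^\circ=X\setminus\Supp D$, and let $a$ be the order of $K_{X^\circ}$ in the class group of $X^\circ$. Then $aL\sim D'$ for an integral divisor $D'$ supported on $\Supp D$. For small rational $\epsilon>0$, the divisor $D+\epsilon(D'-aD)$ is effective and $\bQ$-linearly equivalent to $L$. By uniqueness, $D'=aD$. So
\begin{equation}\label{eq a}
P_{-a}(X)>0.
\end{equation}
To bound $a$, we first choose a better compactification of $X^\circ$.

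\begin{lem}\label{model}
There are a projective $\bQ$-factorial klt $3$-fold $W$ and a prime divisor $S$ on $W$ such that:
\begin{itemize}
\item[(1)] $W\setminus S\cong X^\circ$ and $(W,S)$ is lc;
\item[(2)] $S$ is nef, $S|_S\equiv0$, and $\kappa(W,S)=0$;
\item[(3)] $K_W+S\sim_\bQ-tS$ for some rational $t\geq0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $c$ be the log canonical threshold of $D$. If $c>1$, then $K_X+(1+\epsilon)D\sim_\bQ\epsilon L$ is semi-ample for small $\epsilon>0$ by log abundance \cite{KMM}. This contradicts $\kappa(L)<\nu(L)$. So $c\leq1$.

Take a $\bQ$-factorial dlt modification $g\colon(Y,\Delta)\to(X,cD)$. It is an isomorphism over $X^\circ$. Put $L_Y=g^*L$ and $D_Y=g^*D$. Then $K_Y+\Delta\sim_\bQ(c-1)L_Y$ and $\Supp\Delta=\Supp D_Y$. Choose a component $S$ of $\lfloor\Delta\rfloor$. For small rational $\epsilon>0$, the divisor $\Delta'=\Delta-\epsilon D_Y-\epsilon S$ is effective and $(Y,\Delta')$ is klt. Let $iL$ be Cartier with $i>0$, fix an integer $\ell>6i$, and put
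$$
N:=K_Y+\Delta'+\ell L_Y\sim_\bQ(\ell+c-1-\epsilon)L_Y-\epsilon S.
$$

Suppose that $N$ is not nef. Then it is negative on a $(K_Y+\Delta')$-negative extremal ray $R$. This ray is spanned by a curve $C$ with $-(K_Y+\Delta')\cdot C\leq6$. By the choice of $\ell$ we get $L_Y\cdot R=0$, and hence $S\cdot R>0$. Every curve in $R$ meets $S$ and has degree zero on $D_Y$, so it lies in $\Supp D_Y$. Thus $R$ gives a divisorial contraction or a flip that does not contract $S$ and does not change the complement of $\Supp D_Y$. After this step, $iL_Y$ is still a nef Cartier divisor with $\nu=1$ and $\kappa=0$. The pair $(Y,\Delta)$ is still lc, because the step is $(K_Y+\Delta)$-trivial. So we can repeat the argument. These are steps of a $(K_Y+\Delta')$-MMP, so the process terminates \cite{K92b}. We reach a model $W$ on which the transform $N_W$ of $N$ is nef.

Let $H$ be ample on $W$. From $L_W^2\cdot H=0$ we get $S\cdot L_W\cdot H=0$, and so $N_W\cdot L_W\cdot H=0$. Since $N_W^2\cdot H\geq0$, the Hodge index theorem shows that $N_W$ is numerically proportional to $L_W$. Hence so is $S$. As $q(W)=0$, we have $S\sim_\bQ uL_W$ for some $u>0$. Since $\kappa(L_W)=0$, it follows that $S=uD_W$, and then $\Delta_W=S$. All three assertions follow.
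\end{proof}

\begin{prop}\label{kappa0}
If $\nu(L)=1$ and $\kappa(L)=0$, then $\varphi(a)\leq4$. In particular, $\delta(X)\leq12$.
\end{prop}

\begin{proof}
Take $(W,S)$ as in Lemma \ref{model}. Let $\pi\colon V\to W$ be the normalization of $W$ in the index one cover of $X^\circ$. It is a Galois cover with group $\mu_a$. Put $T=(\pi^{-1}S)_{\rm red}$, so that $\pi^*S=eT$ for some $e\geq1$. We have
$$K_V+T=\pi^*(K_W+S),\qquad K_V=\pi^*\big(K_W+(1-\tfrac1e)S\big).$$
So $(V,T)$ is lc and $V$ is klt. Also $T$ is nef, $T|_T\equiv0$, and $\kappa(V,T)=0$.

By construction, $\omega_V$ is generated on $V\setminus T$ by a form $\Omega$ on which $\mu_a$ acts through a faithful character $\eta$. The divisor of $\Omega$ is invariant, so it equals $-dT$ for an integer $d$. By Lemma \ref{model}(3), $d\geq1$.

We claim that the character $\eta^{-1}$ occurs in $H^1(\OO_V)$. Suppose not, and consider the exact sequence
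$$
H^1(\OO_V)^{\mu_a}\to H^1(\OO_{dT})^{\mu_a}\to H^2(\OO_V(-dT))^{\mu_a}.
$$
The first term is $H^1(\OO_W)=0$. Multiplication by $\Omega$ identifies the last term with the $\eta$-eigenspace of $H^2(\omega_V)$, which vanishes by Serre duality and our assumption. So $H^1(\OO_{dT})^{\mu_a}=0$, and the algebraic group $\Pic^0(dT)^{\mu_a}$ is finite. For sufficiently divisible $k$, the line bundle $\OO_V(kT)|_{dT}$ lies in this group, because $T$ is invariant and $T|_T\equiv 0$. After increasing $k$, this line bundle is trivial. Proposition \ref{moving} then gives $\kappa(V,T)\geq1$, a contradiction. This proves the claim.

The divisor $-K_V\sim dT$ is nef and not numerically trivial. So $V$ is uniruled, and its Albanese map is surjective by Theorem \ref{structure}(1). Hence $q(V)\leq2$. The representation $H^1(\operatorname{Alb}V,\bQ)$ of $\mu_a$ therefore has dimension at most $4$. By the claim, its complexification contains a faithful character, and so it contains all $\varphi(a)$ of them. Thus $\varphi(a)\leq4$, which implies $a\leq12$. We conclude by \eqref{eq a}.
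\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{main1}}

\begin{proof}[Proof of Theorem \ref{main1}]
A crepant $\bQ$-factorial terminalization of $X$ has the same anti-plurigenera. So we may assume that $X$ is $\bQ$-factorial and terminal. If $X$ is not rationally connected, apply Theorem \ref{nonRC}.

Let $X$ be rationally connected. If $\nu(-K_X)=3$, apply Theorem \ref{thm Fano}. If $\nu(-K_X)=2$, apply Proposition \ref{nu2}. If $\nu(-K_X)=1$, then $\kappa(-K_X)\in\{0,1\}$ by Theorem \ref{thm Muller}, and we apply Proposition \ref{kappa1} or Proposition \ref{kappa0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $\mathcal{I}$ contains $1,\dots,12$, so the first assertion follows from Theorems \ref{thm CY} and \ref{main1}. The largest element of $\mathcal{I}$ is $66$, and the least common multiple of its elements is $2^5\cdot 3^3\cdot 5^2\cdot 7\cdot 11\cdot 13\cdot 17\cdot 19$. When $K_X\equiv0$, we have $P_{-m}(X)>0$ only if $\delta(X)\mid m$. So both numbers are optimal.
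\end{proof}

\end{document}
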